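# KILLING TORSION COHOMOLOGY ON SMOOTH FINITE COVERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth affine variety and $\alpha$ an étale cohomology class on $X$, of positive degree and with finite coefficients. By [Bhatt 2012, 1.1], $\alpha$ vanishes on some scheme finite and surjective over $X$, with no control on its singularities. We show that this scheme can be chosen smooth. More generally, over any affine scheme $X$, the class vanishes on a family of finite flat covers, parametrized by an affine space, whose total space is smooth over $X$. There are consequences for arithmetic schemes, Stein manifolds, vector bundles and alterations of projective varieties. The first part derives these results from a moving theorem for finite covers, which is proved in the second.

**Contents**

Introduction

I. Étale cohomology: 1. Monic towers; 2. Smooth covers; 3. Outline of the construction and an example; 4. Complements

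II. Moving finite covers: 5. Lemmas on finite morphisms and relative curves; 6. Deformation of a monic tower

Bibliography

## Introduction

This article establishes the theorem below, together with a version in families, **0.5**, valid over any ring.

**0.1. Theorem.** *Let $X$ be a smooth affine scheme over a field $k$, let $M$ be a finite abelian group, and let $\alpha\in \mathrm H^i(X,M)$ with $i>0$. There is a finite flat surjective morphism $Y\to X$, with $Y$ smooth over $k$, such that $\alpha|_Y=0$.*

Cohomology of schemes is étale cohomology, and a **cover** is a finite locally free surjective morphism. Finitely many classes can be treated at once. In particular, if $k$ is algebraically closed and $\#M$ is invertible in $k$, one smooth cover kills all of $\mathrm H^{>0}(X,M)$.

For $i=1$ one takes the torsor defined by $\alpha$. For $i=2$, the case of the class of a line bundle is the covering lemma of [Bloch and Gieseker 1971], and the general case follows from [Gabber 1981] and [Kresch and Vistoli 2004]. In positive characteristic the cover can even be taken étale, by [Achinger 2017]. In characteristic zero, Artin's good neighbourhoods ([SGA 4, XI]) give étale covers, but only locally on $X$. As far as we know, the statement was open in characteristic zero for every $i\ge3$.

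Without the smoothness condition, the closest results are these. Finite surjective morphisms kill such classes on any noetherian excellent scheme ([Bhatt 2012, 1.1]). On affine schemes one can use flat complete intersections, possibly non-reduced ([Stacks, *Étale cohomology*, "Absolutely integrally closed vanishing"]). On Stein spaces, finite flat local complete intersections were recently constructed by means of Oka theory ([Benoist 2026, 1.7 and 3.2]).

**0.2.** Two natural attempts to smooth a given cover fail. Resolving its singularities destroys finiteness. Perturbing its equations may revive the class: on $\mathbb G_{m,\mathbb C}$, the Kummer class of $x$ modulo $2$ dies on $t^2=x$, but not on $t^2=x+\varepsilon$ for any $\varepsilon\neq0$.

**0.3. Strategy.** A **monic tower** over $X=\operatorname{Spec}A$ is a closed subscheme
$$Y=\{g_1=\dots=g_N=0\}\subset\mathbb A^N_X,$$
where $g_j\in A[t_1,\dots,t_j]$ is monic of positive degree in $t_j$. It is a cover of $X$. An **étale neighbourhood** of $Y$ is an affine étale morphism $W\to\mathbb A^N_X$ which is an isomorphism over $Y$.

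We first kill $\alpha$ on a monic tower. By the theorem of Gabber and Huber on henselian pairs, it then dies on an étale neighbourhood $W$. The problem is to move $Y$ inside $W$ while keeping it finite over $X$. We reduce this to moving a section of a relative curve, and solve that by constructing a function which contracts the whole boundary of the curve to one value. The use of a compactification to produce finite multisections is in the spirit of [Moret-Bailly 1989] and [Gabber, Liu and Lorenzini 2015].

To state the outcome, call **family of covers** of $X$ a cover $\mathscr Y\to\mathbb A^r_X$. If $X$ is an $S$-scheme, the family is **generically smooth over $S$** if the fibre of $\mathscr Y\to\mathbb A^r_S$ at the generic point of each fibre of $\mathbb A^r_S\to S$ is smooth.

**0.4. Theorem.** *Let $X$ be an affine scheme, $Y$ a monic tower over $X$, and $W$ an étale neighbourhood of $Y$. There exist a family of covers $\mathscr Y$ of $X$ and a smooth $X$-morphism $\mathscr Y\to W$. If $X$ is smooth over an affine scheme $S$, the family can be chosen generically smooth over $S$.*

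**0.5. Theorem.** *Let $X$ be an affine scheme. Consider finitely many classes $\alpha_j\in\mathrm H^{i_j}(X,\mathscr F_j)$, where each $\mathscr F_j$ is a torsion abelian sheaf, and either $i_j\ge2$, or $i_j=1$ and $\mathscr F_j$ is finite constant. There is a family of covers $\mathscr Y$, smooth over $X$, on which all the $\alpha_j$ vanish. If $X$ is smooth over an affine scheme $S$, the family can be chosen generically smooth over $S$.*

There is no assumption on the residue characteristics. Here are some consequences.

**0.6. Corollary.** *Let $M$ be a finite abelian group and $\alpha\in\mathrm H^i(X,M)$, $i>0$.*

- **(i)** *If $X$ is smooth and affine over the ring of integers $\mathscr O_K$ of a number field, there are a finite extension $L/K$ and a cover of $X_{\mathscr O_L}$, smooth over $\mathscr O_L$, on which $\alpha$ vanishes.*
- **(ii)** *If $X$ is a normal (resp. reduced) affine scheme of finite type over a field of characteristic zero, $\alpha$ vanishes on a normal (resp. reduced) cover.*
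- **(iii)** *If $X$ is a connected Stein manifold and $\alpha$ is a singular cohomology class, there is a finite surjective holomorphic map from a Stein manifold to $X$ which kills $\alpha$.*

In (ii), recall that covers are flat; normalization does not preserve flatness.

**0.7. Corollary.** *Let $X$ be a smooth connected affine variety over an algebraically closed field of characteristic zero. A vector bundle on $X$ becomes trivial on a smooth cover if and only if its Chern classes in $\mathrm{CH}^{>0}(X)$ are torsion.*

We do not prove the analogue of **0.1** for projective varieties. We do show that the failure of finiteness can be confined to any prescribed hyperplane section.

**0.8. Corollary.** *Let $\overline X$ be a smooth connected projective variety over an algebraically closed field of characteristic zero, $X\subset\overline X$ a non-empty affine open subset, and $n\geq1$. There are a smooth projective variety $\overline Y$ and a generically finite surjective morphism $\overline Y\to\overline X$, finite over $X$, which kills $\mathrm H^{>0}(\overline X,\mathbb Z/n)$.*

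**0.9. Leitfaden.** Part I takes Theorem **0.4** for granted and deduces everything else. Part II proves **0.4**; it involves no étale cohomology and can be read first.

# I. Étale cohomology

## 1. Monic towers

Proposition **1.3** and its method of proof, which goes back to [Gabber 1994], are those of the section of [Stacks] cited in the introduction. We give the argument in full, as well as the extension to arbitrary torsion sheaves. Only **1.3** and **1.6** are used later.

**1.1.** A ring $R$ is **absolutely integrally closed** if every monic polynomial of positive degree over $R$ has a root, and hence splits. This property passes to quotients and localizations. The local rings of $R$ are strictly henselian, with algebraically closed residue fields.

**1.2.** Let $A$ be a ring. Put $A_0=A$, and obtain $A_{m+1}$ from $A_m$ by freely adjoining a root of each monic polynomial of positive degree. The colimit $A_\infty$ is absolutely integrally closed and integral over $A$. Each defining equation involves finitely many earlier variables, so $A_\infty$ is a filtered colimit of rings of monic towers over $A$.

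**1.3. Proposition.** *If $R$ is absolutely integrally closed and $M$ is a finite abelian group, then $\mathrm H^i(\operatorname{Spec}R,M)=0$ for $i>0$.*

*Proof.* We may assume $M=\mathbb Z/\ell$ with $\ell$ prime. We use induction on $i$, for all $R$ at once.

Given $\alpha$, let $J$ be the set of $f\in R$ such that $\alpha|_{D(f)}=0$. It is stable under multiplication by $R$. It lies in no prime ideal, because the local rings are strictly henselian and cohomology commutes with filtered colimits of rings ([SGA 4, VII, § 5]). It is therefore enough to show that $J$ is stable under addition.

Let $f,g\in J$. Replace $R$ by $R[1/(f+g)]$ and put $x=f/(f+g)$. Then $\alpha$ vanishes on $D(x)$ and on $D(1-x)$, and we must show that $\alpha=0$. By Mayer–Vietoris, $\alpha=\partial\beta$ with $\beta\in\mathrm H^{i-1}(D(x(1-x)),\mathbb Z/\ell)$. If $i\ge2$, then $\beta=0$ by induction. If $i=1$, then $\beta$ is a linear combination of characteristic functions of open and closed subsets, and the next lemma applies. □

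**1.4. Lemma.** *Let $R$ be absolutely integrally closed, $x\in R$, $s=x(1-x)$, and let $e\in R[1/s]$ be an idempotent. View $e$ as a function $D(s)\to\{0,1\}\subset\mathbb Z/\ell$. Then $\partial e=0$ in $\mathrm H^1(\operatorname{Spec}R,\mathbb Z/\ell)$.*

*Proof.* We may assume $R$ reduced, so that identities can be checked at each point.

*Reduction.* Choose $K\geq1$ and $y\in sR$ with $y=s^Ke$ on $D(s)$. Write $px^K+q(1-x)^K=1$. Replacing $x$ by $px^K$ refines the open covering and does not change $\partial e$. Replacing also $y$ by $pqy$, we may assume that
$$y=se\ \text{ on }D(s),\qquad y=0\ \text{ on }V(s).$$

*A family of torsors.* Let $\zeta$ be a primitive $\ell$-th root of unity. We make $R$ a $\mathbb Z[\zeta]$-algebra by choosing a root of the cyclotomic polynomial. In $\mathbb Z[\zeta][U]$ put
$$\sigma(U)=\zeta U+1,\qquad \theta(U)=1+(\zeta-1)U,\qquad \psi(U)=\prod_{j=0}^{\ell-1}\bigl(U-\sigma^j(0)\bigr).$$
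Then $\sigma$ has order $\ell$, and
$$\theta\circ\sigma=\zeta\theta,\qquad \theta^\ell=1+(\zeta-1)^\ell\psi,\qquad \psi\circ\sigma=\psi,\qquad \sigma^j(U)-U=\sigma^j(0)\,\theta(U).$$
For $0<j<\ell$ the element $\sigma^j(0)=(\zeta^j-1)/(\zeta-1)$ is a unit.

Suppose that $c\in R$ and that $1+(\zeta-1)^\ell c$ is a unit. On the scheme $T_c=\{\psi(U)=c\}$, which is finite free of rank $\ell$, the $\ell$ roots $\sigma^j(U)$ of $\psi-c$ have invertible differences. So $\sigma$ makes $T_c$ a $\mathbb Z/\ell$-torsor. It is trivial, since $\psi-c$ is monic. It remains to find $c$ with $[T_c]=\pm\partial e$.

*Choice of $c$.* Write $a(1-x)^\ell+bx^\ell=1$. Choose $w\in R$ satisfying the monic equation
$$a\bigl(1+(1-x)w\bigr)^\ell+b\,(xw-1)^\ell=0,$$
and put $z=x+sw$. Thus $z=x(1+(1-x)w)$ and $z-1=(1-x)(xw-1)$. Multiplying the equation by $s^\ell(\zeta-1)^\ell$ gives
$$a(1-x)^\ell\bigl(\theta(z)-1\bigr)^\ell+bx^\ell\bigl(\theta(z)-\zeta\bigr)^\ell=0.$$
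Modulo $\theta(z)$ the left side is $(-1)^\ell$, so $\theta(z)$ is a unit.

Since $U(U-1)$ divides $\psi$, we can write $\psi(z)=sh$ with $h\in R$. Put $c=yh$. It equals $e\psi(z)$ on $D(s)$ and $0$ on $V(s)$. At each point, $1+(\zeta-1)^\ell c$ is therefore $1$ or $\theta(z)^\ell$, so it is a unit.

Finally, consider the functions
$$u_1=\frac{y\,(1+(1-x)w)}{1-x}\ \text{ on }D(1-x),\qquad u_0=\frac{y\,(xw-1)}{\zeta x}\ \text{ on }D(x).$$
They vanish where $s$ does, and on $D(s)$ they equal $ez$ and $e\,\sigma^{-1}(z)$. As $\psi(0)=0$, both are sections of $T_c$. On $D(s)$ we have $u_1=\sigma^e(u_0)$. Hence $[T_c]=\pm\partial e$. □

**1.5. Corollary.** *If $R$ is absolutely integrally closed, then $\mathrm H^i(\operatorname{Spec}R,\mathscr F)=0$ for every torsion sheaf $\mathscr F$ and every $i\ge2$.*

*Proof.* Every étale morphism to $\operatorname{Spec}R$ is a local isomorphism, so the étale and Zariski topoi coincide. Let $U$ be an open subset, with complement $\operatorname{Spec}R/I$, and let $(\mathbb Z/\ell)_U$ be the extension by zero. Applying **1.3** to $R$ and $R/I$ shows that $(\mathbb Z/\ell)_U$ has no cohomology in degrees $\ge2$.

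Cohomology commutes with filtered colimits of sheaves. By dévissage, we may therefore assume that $\mathscr F$ is killed by a prime $\ell$ and generated by one section over an open set $U$. Then $\mathscr F$ is a quotient of $(\mathbb Z/\ell)_U$. The kernel is a subsheaf of $\mathbb Z/\ell$, so it has the form $(\mathbb Z/\ell)_{U'}$. The long exact sequence concludes. □

**1.6. Corollary.** *Classes $\alpha_j$ as in* **0.5** *vanish simultaneously on some monic tower over $X$.*

*Proof.* They vanish over $A_\infty$ by **1.3** and **1.5**, hence at a finite stage of the colimit **1.2**. □

**1.7. Warning.** The restriction in degree $1$ is necessary. Take $X=\mathbb A^1_{\mathbb C}$ and $U=X-\{0,1\}$. A non-zero class of $\mathrm H^1(X,(\mathbb Z/\ell)_U)$ is the boundary of a non-constant function on $\{0,1\}$. It survives on every cover, since each connected component of the cover has points above both $0$ and $1$.

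## 2. Smooth covers

**2.1. Proof of 0.5.** Let $Y\subset P=\mathbb A^N_X$ be given by **1.6**, and let $P^h$ be the henselization of $P$ along $Y$. For every torsion sheaf $\mathscr F$, the restriction $\mathrm H^i(P^h,\mathscr F)\to\mathrm H^i(Y,\mathscr F)$ is bijective ([Gabber 1994, theorem 1], [Huber 1993]). The $\alpha_j$ therefore vanish on $P^h$.

Since $P^h$ is the cofiltered limit of the étale neighbourhoods of $Y$, they vanish on one of these, say $W$. Apply **0.4**. The scheme $\mathscr Y$ is smooth over $W$, hence over $X$, and the $\alpha_j$ vanish on it. □

**2.2. Lemma.** *Let $S$ be the spectrum of a field or of the ring of integers of a number field. Let $X$ be smooth and affine over $S$, and let $\mathscr Y\to\mathbb A^r_X$ be a family of covers, generically smooth over $S$. Then $\mathscr Y\to\mathbb A^r_S$ is smooth above an open subset $\Omega$ which meets every fibre of $\mathbb A^r_S\to S$.*

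*Proof.* The morphism $\mathscr Y\to\mathbb A^r_S$ is flat, so it is smooth along its smooth fibres. The image $C$ of its non-smooth locus is thus a constructible set containing no generic point of a fibre. Let $\Omega$ be the complement of $\overline C$.

Let $D$ be an irreducible component of $\overline C$. Its generic point lies in $C$, so $D$ is neither $\mathbb A^r_S$ nor a closed fibre. In the arithmetic case the closed fibres are prime divisors, so $D$ contains none of them. Since the fibres are irreducible, $\Omega$ meets them all. □

**2.3. Proof of 0.1.** Apply **0.5** and **2.2** with $S=\operatorname{Spec}k$. Choose a closed point $\tau\in\Omega$ whose residue field $k'$ is separable over $k$. The fibre $\mathscr Y_\tau$ is a cover of $X_{k'}$, hence of $X$. It is smooth over $k$, and $\alpha$ vanishes on it. □

**2.4. Proof of 0.6 (i).** We use Rumely's theorem ([Rumely 1986]; [Moret-Bailly 1989, 1.7]). It states that an integral separated $\mathscr O_K$-scheme of finite type, surjective over $\mathscr O_K$ and with geometrically irreducible generic fibre, has a point in $\mathscr O_L$ for some finite extension $L/K$. This applies to the open set $\Omega$ given by **0.5** and **2.2**. The pullback of $\mathscr Y$ by such a point is the required cover. □

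## 3. Outline of the construction and an example

**3.1.** The family $\mathscr Y$ will be obtained in three steps. First, the equations $g_j=0$ are replaced by $g_j=\lambda L_j$, where the $L_j$ are general affine-linear forms. Next, the neighbourhood $W$ is traded for an étale neighbourhood $V$ of $\{\lambda=0\}$ in the $\lambda$-line over the base. Last, $\lambda$ is taken to be a multivalued function on the base, with values in $V-\{\lambda=0\}$.

**3.2. Example.** The last step is already visible when $V$ is a Zariski neighbourhood of the zero section. Let
$$V=\{F\ne0\}\subset\mathbb A^1_T,\qquad F(\lambda)=1+a_1\lambda+\dots+a_d\lambda^d,\quad a_j\in\mathscr O(T).$$
In general no constant section $\lambda=\varepsilon\neq 0$ lies in $V$. But put $\mu=1/\lambda$. For a unit $c$, the equation
$$\mu^{d+1}F(1/\mu)=\mu^{d+1}+a_1\mu^d+\dots+a_d\mu=c$$
is monic in $\mu$, and it forces $\mu$ and $F(1/\mu)$ to be invertible. It defines a cover of $T$ inside $V$. As $c$ varies, these covers sweep out the smooth $T$-scheme $V-\{\lambda=0\}$. Proposition **5.4** extends this to étale neighbourhoods.

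## 4. Complements

**4.1. Singular varieties: proof of 0.6 (ii).** Take $\mathscr Y$ as in **0.5**. It is smooth over $X$, so it is normal (resp. reduced), and so is the generic fibre of $\mathscr Y\to\mathbb A^r_k$. In characteristic zero this fibre is geometrically normal (resp. geometrically reduced). The same then holds for the fibres over a dense open subset ([EGA IV, 9.7.7 and 9.9.4]). Take one of the closed fibres. □

**4.2. Stein manifolds: proof of 0.6 (iii).** By [Benoist 2026, 1.2], the map $\mathrm H^i(\operatorname{Spec}\mathscr O(X),M)\to\mathrm H^i(X,M)$ is bijective. Write $\mathscr O(X)$ as the union of its finitely generated $\mathbb C$-subalgebras. We find an affine $\mathbb C$-scheme $X_0$ of finite type, a holomorphic map $X\to X_0^{\rm an}$, and a class on $X_0$ which pulls back to $\alpha$.

Let $\mathscr Y\to\mathbb A^r_{X_0}$ be given by **0.5** for this class. The space $X\times_{X_0^{\rm an}}\mathscr Y^{\rm an}$ is smooth over $X$, so it is a manifold. It is finite and surjective over $X\times\mathbb C^r$. By Sard's theorem, one of its fibres over $\mathbb C^r$ is a manifold. This fibre is finite and surjective over $X$, hence Stein, and $\alpha$ vanishes on it. □

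**4.3. Homotopy.** Let $X$ be a smooth affine complex variety. Let $F$ be a connected CW complex with finitely many non-zero homotopy groups, all finite. Then *every continuous map $X(\mathbb C)\to F$ becomes null-homotopic on a smooth cover of $X$.*

Indeed, after a finite étale cover the map lifts to the universal cover of $F$. Suppose that, on a smooth cover $Y$, it lifts to the $(i-1)$-connected cover of $F$. The obstruction to the next lift lies in $\mathrm H^i(Y(\mathbb C),\pi_iF)$. It is killed by **0.1** and Artin's comparison theorem. After finitely many steps the target is contractible.

**4.4. Vector bundles: proof of 0.7.** Let $k$ be the ground field, $X=\operatorname{Spec}A$, and let $E$ have rank $\rho$. If $E$ is trivial on a cover of degree $d$, then $d$ kills its Chern classes of positive degree, by the projection formula.

Conversely, suppose these classes are torsion. The Chern character identifies $K_0(X)_{\mathbb Q}$ with $\mathrm{CH}^*(X)_{\mathbb Q}$, so $[E]-\rho$ is torsion. Put $R=A_\infty$ (**1.2**).

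*The group $K_0(R)$ is torsion-free.* Let $\ell$ be a prime, and let $\mathscr K$ be the Zariski sheafification of connective $K$-theory modulo $\ell$ on $\operatorname{Spec}R$. By the rigidity theorems of [Gabber 1992] and [Suslin 1983], the map $K(k)/\ell\to K(R_{\mathfrak p})/\ell$ is an equivalence for every prime $\mathfrak p$. By [Suslin 1984], the homotopy sheaves of $\mathscr K$ are therefore $\mathbb Z/\ell$ in even degrees $\ge0$, and zero otherwise.

The space $\operatorname{Spec}R$ has finite Krull dimension, so the descent spectral sequence converges ([Clausen and Mathew 2021, 3.12]). By **1.3**, we get $\pi_1\mathscr K(\operatorname{Spec}R)=0$. Non-connective $K$-theory is a Zariski sheaf ([Thomason and Trobaugh 1990, § 8]), so the identity of $K_1(R;\mathbb Z/\ell)$ factors through this zero group. Since $K_1(R;\mathbb Z/\ell)$ surjects onto the $\ell$-torsion of $K_0(R)$, the claim follows.

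*The module $E_R$ is free.* It is stably free by the above. By [Suslin 1977], a unimodular row of the form $(a_0^{m!},a_1,\dots,a_m)$ is the first row of an invertible matrix. Over $R$ every unimodular row has this form, so stably free modules are free.

Thus $E$ is free on a monic tower $Y\subset\mathbb A^N_X$. Lifting a basis shows that it is free on a principal open neighbourhood $W$ of $Y$. Apply **0.4** and choose a fibre as in **2.3**. □

**4.5. Projective varieties: proof of 0.8.** Let $d=\dim\overline X$; we may assume $d\ge1$. By **0.1**, the finite group $\mathrm H^{>0}(\overline X,\mathbb Z/n)$ dies on a smooth connected cover $Y_0\to X$. Normalize $\overline X$ in $Y_0$ and apply Hironaka's theorem. We get a smooth projective $\overline Y_0\to\overline X$ in which the inverse image of $X$ is $Y_0$, with complement a strict normal crossings divisor.

It remains to kill classes supported on this divisor. We follow the argument of [Madore and Orgogozo 2015, 11.4.5], using Kawamata's covers to preserve smoothness. By [Lazarsfeld 2004, 4.1.12], there are covers
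$$\overline Y_d\to\dots\to\overline Y_1\to\overline Y_0$$
with the following properties. Each $\overline Y_a$ is smooth. The inverse image $j_a:Y_a\hookrightarrow\overline Y_a$ of $X$ has strict normal crossings complement. Each boundary component of $\overline Y_a$ pulls back to $n$ times a divisor on $\overline Y_{a+1}$.

Put $K_a=\tau_{\ge1}\mathrm Rj_{a*}\mathbb Z/n$, a complex concentrated in degrees $1,\dots,d$. The stalks of its cohomology sheaves are spanned by cup products of Kummer classes of local equations of the boundary components. On the strict local rings of $\overline Y_{a+1}$ these equations become $n$-th powers. Pulling everything back to $\overline Y_d$, we obtain morphisms
$$K_0\to K_1\to\dots\to K_d,$$
each of which is zero on cohomology sheaves. By induction, $K_0\to K_a$ factors through $\tau_{\le d-a}K_a$. Hence $K_0\to K_d$ is zero.

A class in $\mathrm H^i(\overline Y_0,\mathbb Z/n)$ which vanishes on $Y_0$ is the boundary of a class in $\mathrm H^{i-1}(\overline Y_0,K_0)$. It therefore vanishes on $\overline Y=\overline Y_d$. □

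**4.6. Questions.**

**4.6.1.** Does **0.1** hold for smooth projective $X$? Complete intersections do not suffice. If $Y\subset X\times\mathbb P^N$ is cut out by $N$ successive smooth ample hypersurfaces, the weak Lefschetz theorem shows that $\mathrm H^i(X,\mathbb Z/n)\to\mathrm H^i(Y,\mathbb Z/n)$ is injective for $i\le\dim X$ and $n$ invertible.

**4.6.2.** Over $\mathbb C$, can the degree of the cover in **0.1** be bounded in terms of $\dim X$ and $M$? Such a bound exists for holomorphic finite flat covers ([Benoist 2026, 3.2]).

# II. Moving finite covers

## 5. Lemmas on finite morphisms and relative curves

The first three lemmas are standard.

**5.1. Lemma.** *Let $H\to T$ be smooth and surjective, of pure relative dimension $r$. Every finite $T$-morphism $H\to\mathbb A^r_T$ is a cover.*

*Proof.* Above each point of $T$ we have a finite morphism from a non-empty smooth scheme of pure dimension $r$ to $\mathbb A^r$. It is surjective, and it is flat by [EGA IV, 6.1.5]. The morphism is of finite presentation, so the fibrewise criterion of flatness [EGA IV, 11.3.10] applies. □

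**5.2. Lemma.** *Let $C$ be an $R$-algebra and $s,h\in C$. If $C$ is finite over $R[s]$, then it is finite over $R[s^m+h]$ for all large $m$.*

*Proof.* Choose an equation $h^d+a_1(s)h^{d-1}+\dots+a_d(s)=0$, where $d\geq1$ and the $a_j$ are polynomials over $R$. Take $m\geq1$ larger than their degrees, and put $u=s^m+h$. Substituting $h=u-s^m$ gives an equation for $s$ over $R[u]$ with leading term $\pm s^{md}$. So $s$ is integral over $R[u]$. □

**5.3. Lemma.** *Let $H$ be smooth and of finite type over a field $k$. Let $f,y_1,\dots,y_m\in\mathscr O(H)$, and assume that the $dy_j$ generate $\Omega^1_{H/k}$. Then the hypersurface*
$$f=v_0+v_1y_1+\dots+v_my_m$$
*is smooth over the field of rational functions $k(v_0,\dots,v_m)$.*

*Proof.* We may assume $H$ has pure dimension $d$. Consider the locus in $H\times\mathbb A^{m+1}$ where $f-v_0-\sum v_jy_j$ and its differential along $H$ both vanish. At each point of $H$ these are $d+1$ independent affine-linear conditions on $v$. So the locus has dimension $d+(m+1)-(d+1)=m$, and it does not dominate $\mathbb A^{m+1}$. The Jacobian criterion concludes. □

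**5.4. Proposition.** *Let $T$ be an affine scheme, $V\to\mathbb A^1_T$ an étale neighbourhood of the zero section, and $\Sigma\subset V$ the inverse image of that section. There exist an affine open subset $V'\subset V-\Sigma$ and a function $s\in\mathscr O(V')$ such that $s:V'\to\mathbb A^1_T$ is a cover.*

*Proof.* The data are of finite presentation and the conclusion is stable under base change, so we may assume $T$ noetherian.

By Zariski's main theorem, $V$ is open in a scheme $\overline V$ finite over $\mathbb P^1_T$. The subscheme $\Sigma$ is a section of the separated morphism $\overline V\to T$, so it is closed in $\overline V$. In $V$ it is defined by the coordinate $\lambda$ of $\mathbb A^1_T$, which is not a zero divisor. Thus $\Sigma$ is an effective Cartier divisor on $\overline V$, with trivial normal bundle.

*A function with poles along $\Sigma$ only.* Consider, for $m\ge1$, the exact sequences
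$$0\to\mathscr O_{\overline V}((m-1)\Sigma)\to\mathscr O_{\overline V}(m\Sigma)\to\mathscr O_\Sigma\to0.$$
Since $\Sigma$ is affine, the maps
$$\mathrm H^1\bigl(\overline V,\mathscr O((m-1)\Sigma)\bigr)\to\mathrm H^1\bigl(\overline V,\mathscr O(m\Sigma)\bigr)$$
are surjective. As $\overline V$ is proper over $T$, the module $\mathrm H^1(\overline V,\mathscr O)$ is noetherian, so these maps are bijective for large $m$.

For such an $m$, some global section of $\mathscr O(m\Sigma)$ generates this sheaf along $\Sigma$. Together with the canonical section, it defines a proper $T$-morphism
$$\varphi:\overline V\to\mathbb P^1_T,\qquad \varphi^{-1}(\infty)=\Sigma\ \text{ as sets.}$$

*Contracting the boundary.* The closed set $B=\overline V-V$ is disjoint from $\Sigma$. Hence $\varphi(B)$ is closed in $\mathbb P^1_T$ and contained in $\mathbb A^1_T$. Being proper and affine over $T$, it is finite. It therefore lies in the zero locus of a monic polynomial $p$ of positive degree. Replacing $\varphi$ by $p\circ\varphi$, we may assume that
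$$\varphi^{-1}(\infty)=\Sigma,\qquad B\subset\varphi^{-1}(0).$$

*Conclusion.* Put $V'=\varphi^{-1}(\mathbb G_{m,T})\subset V-\Sigma$. The morphism $V'\to\mathbb G_{m,T}$ is proper. Its fibres are quasi-affine, because $V'$ is open in the affine scheme $V$. So it is finite, and $V'$ is affine. The function $s=\varphi+\varphi^{-1}$ then defines a finite morphism $V'\to\mathbb A^1_T$.

The set $V'\cup\Sigma=\overline V-\varphi^{-1}(0)$ is an open neighbourhood of $\Sigma$ in the smooth relative curve $V$. Hence $V'\to T$ is smooth and surjective, of relative dimension $1$. We conclude by **5.1**. □

## 6. Deformation of a monic tower

We now prove **0.4**.

**6.1. Notation.** Write $X=\operatorname{Spec}A$, $P=\mathbb A^N_X$ and $Y=\{g_1=\dots=g_N=0\}$. Replacing each $g_j$ by its square replaces $Y$ by a nilpotent thickening, of which $W$ is still an étale neighbourhood. So we may assume that $g_j$ has degree at least $2$ in $t_j$.

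If $X$ is smooth over an affine scheme $S$, let $x_1,\dots,x_n$ generate $A$ over $\mathscr O(S)$. If no $S$ is given, take $n=0$.

**6.2. The pencil.** For each $j$, let $L_j$ be the affine-linear form in
$$x_1,\dots,x_n,\ \lambda,\ t_1,\dots,t_j$$
whose coefficients, including the constant term, are new indeterminates. Let $v$ denote the collection of all these coefficients and $e$ their number. Put $T=X\times\mathbb A^e$, and define
$$Z=\{g_j=\lambda L_j\ \text{ for }1\le j\le N\}\subset P\times\mathbb A^e\times\mathbb A^1_\lambda .$$
This scheme has three properties.

- **(a)** It is a monic tower over the $\lambda$-line $\mathbb A^1_T$, because $g_j-\lambda L_j$ involves only $t_1,\dots,t_j$ and is still monic in $t_j$.
- **(b)** Its fibre over $\lambda=0$ is $Y\times\mathbb A^e$.
- **(c)** The open subscheme $Z^*=\{\lambda\neq0\}$ is isomorphic over $P$ to $P\times\mathbb A^{e-N}\times\mathbb G_m$. Indeed, on $Z^*$ the $j$-th equation simply determines the constant term of $L_j$.

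In particular, $Z^*$ is smooth over $P$, and of relative dimension $e+1$ over $X$.

**6.3. Reduction to a curve.** Let $\Lambda$ be the henselization of $\mathbb A^1_T$ along $\lambda=0$. By (a), the scheme $Z\times_{\mathbb A^1_T}\Lambda$ is finite over $\Lambda$, so it is henselian along $\lambda=0$ ([Stacks, 09XK]).

By (b), the affine étale morphism $W\times_PZ\to Z$ has a section over $\lambda=0$. This section extends over $Z\times_{\mathbb A^1_T}\Lambda$ ([Stacks, 09XI]). By finite presentation, there are an étale neighbourhood $V$ of the zero section of $\mathbb A^1_T$ and a $Z$-morphism
$$Z\times_{\mathbb A^1_T}V\longrightarrow W\times_PZ .$$
This morphism is étale, since its source and target are étale over $Z$.

Apply **5.4** to obtain $V'\subset V$ and $s$, and put
$$Z'=Z\times_{\mathbb A^1_T}V'.$$
Here the fibre product uses the map $\lambda:V'\to\mathbb A^1_T$. The projection $Z'\to V'$ is a cover by (a). Composing it with $s$, we obtain a cover
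$$s:Z'\to\mathbb A^1_T=\mathbb A^{e+1}_X .$$

The function $\lambda$ is invertible on $V'$. So $Z'$ is étale over $W\times_PZ^*$, which is smooth over $W$ by (c). Thus $Z'\to W$ is a smooth $X$-morphism. This proves the first assertion of **0.4**.

**6.4. The last equation.** Suppose now that $X$ is smooth over $S$. In positive characteristic, smoothness of a total space does not imply smoothness of the generic fibre, so we perturb $s$ as well.

Let $h$ be the linear form in $x_1,\dots,x_n,\lambda,t_1,\dots,t_N$ whose coefficients $w$ are $e'=n+N+1$ further indeterminates. Put
$$\mathscr Y=Z'\times\mathbb A^{e'},\qquad r=e+e'+1.$$
The ring $\mathscr O(\mathscr Y)$ is finite over $A[v,w][s]$. By **5.2**, it is finite over $A[v,w][u]$, where $u=s^m+h$ and $m$ is large. So the morphism
$$(v,w,u):\mathscr Y\to\mathbb A^r_X$$
is finite. The scheme $\mathscr Y$ is smooth over $W$. It is smooth and surjective over $X$, of relative dimension $r$. By **5.1**, it is a family of covers of $X$.

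**6.5. Generic smoothness.** Fix a point of $S$, with residue field $k$. Let $k_j$ be the field obtained by adjoining to $k$ the coefficients of $L_1,\dots,L_j$. Let
$$H_j\subset(X\times\mathbb G_m\times\mathbb A^j)_{k_j}$$
be the subscheme defined by the first $j$ equations of $Z$.

The scheme $H_0=X_k\times\mathbb G_m$ is smooth. Suppose that $H_{j-1}$ is smooth over $k_{j-1}$. The functions $x_1,\dots,x_n,\lambda,t_1,\dots,t_j$ define an immersion of $H_{j-1}\times\mathbb A^1$ into affine space, so their differentials generate its cotangent sheaf. Now $H_j$ is the hypersurface $g_j/\lambda=L_j$ in this scheme, and it is smooth over $k_j$ by **5.3**.

It follows that $H_N=Z^*_{k(v)}$ is smooth over $k(v)$. The scheme $Z'_{k(v)}$ is étale over $H_N$. So it too is smooth, and its cotangent sheaf is generated by the differentials of $x_1,\dots,x_n,\lambda,t_1,\dots,t_N$.

The fibre of $\mathscr Y\to\mathbb A^r_S$ at the generic point of $\mathbb A^r_k$ is the hypersurface
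$$s^m=u-h$$
in $Z'_{k(v,w,u)}$. It is smooth by a last application of **5.3**. This completes the proof of **0.4**. □

## Bibliography

### Abbreviations

**EGA IV.** A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 20, 24, 28, 32 (1964–1967).

**SGA 4.** M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, 270, 305 (1972–1973).

**Stacks.** *The Stacks project*, stacks.math.columbia.edu.
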